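\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,geometry}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\DC}{\mathbb{C}}
\newcommand{\DQ}{\mathbb{Q}}
\newcommand{\DP}{\mathbb{P}}
\newcommand{\DF}{\mathbb{F}}
\newcommand{\DK}{\mathbb{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On K-stability of nonfactorial one-nodal prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonfactorial prime Fano threefolds of genus at most $10$ with one node form eleven families. We prove that a general member of each of them is K-stable.
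\end{abstract}

\maketitle

\section{Introduction}
\subsection{One-nodal Fano threefolds of arbitrary genus}

In this note, a prime Fano threefold of genus $g$ is a terminal Gorenstein Fano threefold $X$ with $\Pic(X)$ generated by $K_X$ and $(-K_X)^3=2g-2$. It is one-nodal if its only singularity is an ordinary double point. Such a threefold has unobstructed deformations and can be smoothed \cite{Nam}. A family of one-nodal threefolds therefore gives a boundary divisor in K-moduli as soon as it has a K-stable member.

In genus $12$ there are four one-nodal families, all nonfactorial. Their general members are K-polystable by \cite{DK} and \cite[Proposition 5.66]{Fano21}, and they account for the entire boundary of the K-moduli space \cite{KLPZ}. We settle the corresponding stability question for the nonfactorial families of every other genus.

\begin{theorem}\label{main}
In each family of nonfactorial one-nodal prime Fano threefolds of genus $g\le 10$, a general member is K-stable.

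These families give the following numbers of boundary divisors in the K-moduli spaces of prime Fano threefolds: one for $g\in\{2,4,5,6,7\}$, and two for $g\in\{8,9,10\}$.
\end{theorem}

The families in question are described as follows. We write $V_n$ for a del Pezzo threefold of degree $n$ and $Q$ for the smooth quadric threefold.

\begin{theorem}[\cite{CKMS,KP}]\label{fams}
Let $X$ be a nonfactorial one-nodal prime Fano threefold of genus $g\le10$. Its two small resolutions form a Sarkisov link
\[
\begin{tikzcd}
& X_1 \arrow[rr,dashed] \arrow[dl,"f_1"'] \arrow[dr] && X_2 \arrow[dl] \arrow[dr,"f_2"]\\
Z_1 && X && Z_2
\end{tikzcd}
\]
and $X$ belongs to one of the irreducible families below.
\begin{center}
\begin{tabular}{c|c|l|l}
Family & $g$ & $f_1$ & $f_2$\\ \hline
1&2& del Pezzo fibration, degree $1$& del Pezzo fibration, degree $1$\\
2&4& blowup of a double point of $V_1$& del Pezzo fibration, degree $2$\\
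3&5& conic bundle over $\DP^2$& del Pezzo fibration, degree $3$\\
4&6& blowup of a line on $V_2$& del Pezzo fibration, degree $3$\\
5&7& blowup of $\Gamma_{8,7}\subset\DP^3$& del Pezzo fibration, degree $4$\\
6&8& blowup of a conic on $V_3$& del Pezzo fibration, degree $4$\\
7&9& quadric fibration over $\DP^1$& del Pezzo fibration, degree $4$\\
8&9& blowup of $\Gamma_{7,3}\subset Q$& del Pezzo fibration, degree $5$\\
9&10& blowup of $\Gamma_{3,0}\subset V_4$& del Pezzo fibration, degree $5$\\
10&8& conic bundle over $\DP^2$& conic bundle over $\DP^2$\\
11&10& blowup of $\Gamma_{6,2}\subset\DP^3$& conic bundle over $\DP^2$
\end{tabular}
\end{center}
Here $\Gamma_{e,h}$ is a smooth curve of degree $e$ and genus $h$. In Families 1--9, the flopping curve $L_2\subset X_2$ is a section of $f_2$.
\end{theorem}

For most of the families, the proof gives information on every member.

\begin{theorem}\label{location}
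Let $X$ be any member of Families 1--8. If a prime divisor $\Xi$ over $X$ has $\beta(\Xi)\le0$, then its centre on $X_2$ lies in a singular fibre of $f_2$.
\end{theorem}

For Families 1--9 we choose a ground field over which no singular fibre is defined, and apply Zhuang's theorem \cite{Zhu}. For Families 10 and 11 we construct members with a finite group action, in the spirit of \cite{DK}.

\begin{remark}
The estimates use the method of Abban and Zhuang \cite{AZ22}, who also proved that smooth prime Fano threefolds of genus at most $9$ are K-stable \cite{AZ23}. Comparing a threefold with its del Pezzo fibres goes back to \cite{Fano21,CDF}. The use of forms without rational points is taken from \cite{ACKM}. Family 2 is hyperelliptic, and in this case our statement overlaps with \cite{ACDFKP}.

Our results stop short of a classification of all K-polystable members of these families. We do not consider factorial threefolds, and we do not claim that the divisors in Theorem~\ref{main} exhaust the boundary.
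\end{remark}

\section{Preliminary results on explicit K-stability}

Throughout, $H$ denotes $-K_X$ and its pullbacks, and $d=H^3$. We write $\widehat X\to X$ for the blowup of the node and $F\simeq\DP^1\times\DP^1$ for its exceptional divisor. For a prime divisor $\Xi$ over $X$, let $A_X(\Xi)$ be its log discrepancy and $\tau(\Xi)$ its pseudoeffective threshold, and set
\[
S_X(\Xi)=\frac1d\int_0^{\tau(\Xi)}\vol(H-u\Xi)\,du,\qquad \beta(\Xi)=A_X(\Xi)-S_X(\Xi).
\]

\begin{theorem}[{\cite[Corollary 4.14]{Zhu}}]\label{zhuang}
Let $X$ be a klt Fano variety over a field $\DK$ of characteristic zero, with an action of a finite group $G$. If $\beta(\Xi)>0$ for all $G$-invariant geometrically irreducible divisors $\Xi$ over $X$, then $X_{\overline\DK}$ is K-polystable.
\end{theorem}

Our fields satisfy $\overline\DK\simeq\DC$, so $X_{\overline\DK}$ is a complex member of its family. A K-polystable variety with finite automorphism group is K-stable, and K-stability is an open condition \cite{BL,LXZ}. To prove Theorem~\ref{main}, it is thus enough to find one such member in each family.

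Let $P$ be a big divisor on an $n$-fold and put $V(u)=\vol(P-u\Xi)$. Where $V>0$, this function is $C^1$ and both $V^{1/n}$ and $|V'|^{1/(n-1)}$ are concave; see \cite[Section 2]{AZ23} and \cite{LM}. Comparing $V^{1/n}$ with its tangent line gives
\begin{equation}\label{tail}
\int_{u}^\infty V(t)\,dt\le\frac n{n+1}\cdot\frac{V(u)^2}{|V'(u)|}.
\end{equation}

The next lemma is a form of the Nadel vanishing arguments of \cite{Fano21}.

\begin{lemma}\label{nadel}
Assume that $\tau(Y)\le\frac43$ for every prime divisor $Y\subset X$. Let $\Xi$ be a divisor over $X$ with $\beta(\Xi)\le0$, whose centre $Z\subset X$ is not a point. Then $Z$ is a smooth rational curve. Moreover, there are an effective $B\sim_\DQ H$ and $\lambda<\frac34$ such that $\Nklt(X,\lambda B)$ is one-dimensional and contains $Z$.
\end{lemma}

\begin{proof}
Let $V(u)=\vol(H-u\Xi)$. Concavity of $|V'|^{1/2}$ gives $S_X(\Xi)\le\frac34\tau(\Xi)$, with equality only if $d-V(u)$ is proportional to $u^3$. Since $\dim Z\ge1$, Izumi's inequality gives $d-V(u)\ge cu^2$ for some $c>0$ and all small $u$. Hence the inequality is strict, and $\tau(\Xi)>\frac43A_X(\Xi)$.

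We can therefore find $B$ and $\lambda<\frac34$ with $Z\subset\Nklt(X,\lambda B)$. The coefficients of $B$ are at most $\frac43$, so this locus contains no surface. Nadel vanishing gives $H^1(\mathcal O_{\Nklt(X,\lambda B)})=0$. It follows that $H^1(\mathcal O_Z)=0$, so $Z\simeq\DP^1$.
\end{proof}

Let $Y$ be either a smooth surface in $X_1$ or $X_2$, or the surface $F\subset\widehat X$. For rational $u\in(0,\tau(Y))$, let $W_u$ be the graded linear series cut on $Y$ by the systems $|m(H-uY)|$. Then $\vol(W_u)=-\frac13\frac{d}{du}\vol(H-uY)$. For a divisorial valuation $w$ over $Y$, set
\[
I_u(w)=\int_0^\infty\vol(W_u;\,w\ge t)\,dt,\qquad S(W^Y;w)=\frac3d\int_0^{\tau(Y)}I_u(w)\,du .
\]

\begin{theorem}[{\cite[Theorem 3.2]{AZ22}}]\label{AZ}
If the centre of $\Xi$ meets $Y$, then
\[
\frac{A_X(\Xi)}{S_X(\Xi)}\ge\min\Big\{\frac{A_X(Y)}{S_X(Y)},\ \inf_w\frac{A_Y(w)}{S(W^Y;w)}\Big\}.
\]
If that centre is a curve $C\subset Y$, it is enough to take $w=\ord_C$.
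\end{theorem}

\begin{corollary}\label{bidegree}
Assume that $S_X(F)<2$. If the centre of $\Xi$ on $\widehat X$ is $F$, or is a curve $C\subset F$ of bidegree $(a,b)$ with $\max\{a,b\}\ge2$, then $\beta(\Xi)>0$.
\end{corollary}

\begin{proof}
We have $A_X(F)=2$. The series $W_u$ has bidegree $(u,u)$, so $I_u(\ord_C)\le\frac u2\vol(W_u)$. Integrating by parts gives $S(W^F;C)\le\frac12S_X(F)<1$.
\end{proof}

Finally, a smooth del Pezzo surface $D$ of degree $k\le5$ has $\delta(D)\ge\delta_k$ and $\alpha(D)\ge\alpha_k$, where the constants are as follows \cite[Chapter 2]{Fano21}:
\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
\delta_k&15/7&9/5&3/2&4/3&15/13\\
\alpha_k&5/6&3/4&2/3&2/3&1/2
\end{array}
\]

\section{Families 1--7}\label{low}

Let $X$ belong to one of Families 1--9. Let $D$ be a smooth fibre of $f_2$, and let $k$ be its degree. The transform of $D$ on $X_1$ satisfies
\[
H^2\cdot D=k,\qquad H\cdot D^2=0,\qquad D^3=-1 .
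\]
The pullback $H_1$ of the ample generator of $\Pic(Z_1)$ is $H-D$, except in Family 7, where it is $H-2D$ \cite{CKMS,KP}. Therefore
\begin{equation}\label{volD}
\vol(H-uD)=d-3ku+u^3
\end{equation}
for $0\le u\le1$, and for $0\le u\le2$ in Family 7. In Family 7 this gives $S_X(D)=\frac34$. In the other families, \eqref{tail} gives $S_X(D)\le\frac d{4k}<1$.

On $X_2$ we have $(H-uD)|_D\sim-K_D$, so every $W_u$ is a subseries of the anticanonical series of $D$. Normalise $w$ so that $A_D(w)=1$. The definitions of $\delta(D)$ and $\alpha(D)$ then give
\begin{equation}\label{sub}
I_u(w)\le\frac k{\delta_k}\qquad\text{and}\qquad I_u(w)\le\frac{\vol(W_u)}{\alpha_k}.
\end{equation}

\begin{lemma}\label{fibre1}
Let $X$ be any member of Families 1--7. If the centre of $\Xi$ on $X_2$ meets a smooth fibre of $f_2$, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
Take $u_0=\frac32$ in Family 7 and $u_0=1$ otherwise. Use the first inequality of \eqref{sub} for $u\le u_0$ and the second for $u\ge u_0$. With \eqref{volD}, this gives
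\[
S(W^D;w)\le\frac1d\Big(\frac{3ku_0}{\delta_k}+\frac{d-3ku_0+u_0^3}{\alpha_k}\Big).
\]
For Families $1,\dots,7$, the right hand side equals
\[
\frac7{10},\quad\frac79,\quad\frac34,\quad\frac9{10},\quad\frac78,\quad\frac{27}{28},\quad\frac{249}{256}.
\]
All of these are less than $1$, and we conclude by Theorem~\ref{AZ}.
\end{proof}

Note that the lemma also applies to divisors whose centre on $X$ is the node.

\subsection{Construction of a member with no rational singular fibre}

Members of Family 1 are given in $\DP(1,1,1,1,2,3)$ by a quadric of rank $4$ and a sextic \cite{CKMS}. We take
\[
x_0^2+x_1^2+x_2^2+x_3^2=0,\qquad z^2=y^3+g_4(x)\,y+g_6(x),
\]
where the coefficients of $g_4$ and $g_6$ are independent variables generating a field $\DK$ over $\DR$. Both rulings of the quadric surface are defined over $\DR$, and each is parametrised by the conic with no real points. Thus $f_2$ is defined over $\DK$, and its base has no $\DK$-point.

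For Families 2--7 we use the models of $X_2$ in scrolls \cite{Tak,KP}. Let $\DF(a_1,\dots,a_n)$ be the projectivisation of $\bigoplus\mathcal O_{\DP^1}(a_i)$, with tautological class $\xi$ and fibre class $D$. The models are
\begin{center}
\begin{tabular}{c|l|l}
Family & scroll & $X_2$\\ \hline
2&$\DF(2,1,0)$& double cover branched in $|4\xi-2D|$\\
3&$\DF(1,1,1,0)$& member of $|3\xi-D|$\\
4&$\DF(2,1,1,0)$& member of $|3\xi-2D|$\\
5&$\DF(1,1,1,1,0)$& intersection of type $(2\xi-D,\,2\xi-D)$\\
6&$\DF(2,1,1,1,0)$& intersection of type $(2\xi-D,\,2\xi-2D)$\\
7&$\DF(2,2,1,1,0)$& intersection of type $(2\xi-2D,\,2\xi-2D)$
\end{tabular}
\end{center}
Denote by $x$, $y_i$, $s_j$ the fibre coordinates attached to the summands of degree $0$, $1$, $2$. Then $H=\xi$ and $L_2=\{y=s=0\}$. In an equation of class $m\xi-eD$, a monomial of degree $i$ in $y$ and $j$ in $s$ has as coefficient a binary form of degree $i+2j-e$.

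Let $U$ be a sufficiently small dense open subset of the affine space of such equations. Let $\DK=\DC(U)$, and let $X$ be the generic member.

\begin{claim}\label{galois}
No singular fibre of $f_2$ is defined over $\DK$.
\end{claim}

\begin{proof}
This is clear in Family 1. In the other families, consider the variety $\Sigma$ of pairs consisting of a point of $U$ and a point $p$ of the scroll over which $f_2$ has a critical point. As $L_2$ is a section and $X_2$ is smooth, $p\notin L_2$. We show that $\Sigma$ is irreducible.

In Families 2--5, an equation restricted to the fibre through $p\notin L_2$ can have any $1$-jet at $p$. Indeed, let $\ell$ be a coordinate other than $x$ that does not vanish at $p$. All multiples of $\ell^2$ occur in Families 2--4, and all multiples of $\ell$ occur in Family 5. So $\Sigma$ is open in a fibration over an irreducible base, with irreducible fibres of constant dimension.

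In Family 6, the second equation defines a smooth quadric bundle. We apply the same argument to the first equation on this bundle. In Family 7, the equations restrict on $\{s=0\}$ to two coprime binary quadrics in $y$ with constant coefficients. Hence $X_2\cap\{s=0\}$ is supported on $L_2$, and we can take $\ell=s_j$.

It follows that the singular fibres form a single Galois orbit. If there were at most one, the monodromy on the Picard group of a smooth fibre would be trivial, contradicting $\rho(X_2)=2$.
\end{proof}

\begin{claim}
The group $\Aut(X_{\overline\DK})$ is finite.
\end{claim}

\begin{proof}
Suppose not. The identity component acts on $X_2$ and preserves $f_2$. Smooth fibres have finite automorphism groups, so the action on the base is nontrivial. There are at least two singular fibres, by the monodromy argument above, so all smooth fibres are isomorphic.

On the other hand, the equations of two distinct fibres can be prescribed independently, apart from the coefficients of degree $0$. General values of those coefficients are all equivalent under constant linear changes of the coordinates and of the equations. A general del Pezzo surface of degree $k$ has equations of the required shape, obtained by placing a general point at $y=s=0$. Hence $f_2$ is not isotrivial. In Family 1 the same holds because $g_4$ and $g_6$ restrict independently to two disjoint lines.
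\end{proof}

\begin{maintheorem}[Families 1--7]
The threefold $X_{\overline\DK}$ is K-stable.
\end{maintheorem}

\begin{proof}
Let $\Xi$ be a geometrically irreducible divisor over $X$. Its centre on $X_2$ either dominates the base of $f_2$ or maps to a $\DK$-point. By Claim~\ref{galois} it meets a smooth geometric fibre, so $\beta(\Xi)>0$ by Lemma~\ref{fibre1}. We conclude by Theorem~\ref{zhuang} and the finiteness of the automorphism group.
\end{proof}

\section{Families 8 and 9}

Here $f_1$ blows up a curve $\Gamma\subset Z_1$, with exceptional divisor $E$. Put $a=2$ if $Z_1=Q$, and $a=1$ if $Z_1=V_4$, so that $aH_1^3=4$. The members of $|aH_1|$ through $\Gamma$ form a pencil whose base curve is $\Gamma\cup L$, for a line $L$. This pencil induces $f_2$, and
\[
D\sim aH_1-E,\qquad H\sim H_1+D .
\]
Contracting $L$ on a smooth member of the pencil gives a smooth fibre of $f_2$. On $X_2$ we have $E|_D\sim-aK_D$.

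\begin{lemma}\label{fibre2}
Assume that the centre of $\Xi$ on $X_2$ meets a smooth fibre $D$. In Family 9, assume also that $(D,E|_D)$ is log canonical. Then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
For $s\ge0$ we have $H-(1+s)D\sim_\DQ sE+(1-as)H_1$. So $\tau(D)=1+\frac1a$, and $sE$ is the fixed part. For $w$ with $A_D(w)=1$, it follows that
\[
I_{1+s}(w)=4s(1-as)^2\,w(E|_D)+(1-as)^3I_1(w).
\]
By \eqref{sub}, $I_u(w)\le\frac{13}3$ for $u\le1$. Integrating gives
\[
S(W^D;w)\le\frac1d\Big(13+\frac{13}{4a}+\frac{w(E|_D)}{a^2}\Big).
\]
In Family 8 we have $w(E|_D)\le2/\alpha_5=4$, and the bound is $\frac{125}{128}$. In Family 9 we have $w(E|_D)\le1$, and the bound is $\frac{23}{24}$. As $S_X(D)<1$, Theorem~\ref{AZ} applies.
\end{proof}

Lemmas~\ref{fibre1} and \ref{fibre2} prove Theorem~\ref{location}.

\subsection{Construction of a member with no rational singular fibre}

For Family 8, fix a line $L\subset Q$. Take the generic pencil of quadric sections through $L$, defined over the function field $\DK$ of the Grassmannian of such pencils.

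\begin{claim}\label{quadric}
Every member of this pencil that is defined over $\DK$ is smooth.
\end{claim}

\begin{proof}
The generic line meets an irreducible hypersurface of degree $e$ in one closed point of degree $e$. So it suffices to show that the locus of singular quadric sections through $L$ contains no hyperplane.

These sections embed $\mathrm{Bl}_LQ$. Those singular away from $L$ lie on the dual variety, which is irreducible and is not a hyperplane. The sections also surject onto $H^0(N_{L/Q}^\vee(2))=H^0(\mathcal O_L(1)\oplus\mathcal O_L(2))$. Those singular at a point of $L$ are therefore cut out by the resultant of a linear and a quadratic form, which is an irreducible cubic.
\end{proof}

For Family 9, take coordinates $a_0,a_1,b_0,b_1,c_0,c_1$ on $\DP^5$ and let $L=\{a_i=b_i=0\}$. Apply $(z_0,z_1)\mapsto(-\bar z_1,\bar z_0)$ to each of the three pairs of coordinates. This defines a real structure on $\DP^5$ and on the vector space of quadrics through $L$.

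Let $V_4$ be the intersection of two generic quadrics in this space, defined over a purely transcendental extension $\DK$ of $\DR$. Then $V_4\cap\{a_0=a_1=0\}=\Gamma\cup L$, where the twisted cubic $\Gamma$ meets $L$ transversally at two points. The base of the pencil $[a_0:a_1]$ is a conic with no $\DK$-point.

\begin{maintheorem}[Families 8 and 9]
In both cases, $X_{\overline\DK}$ is K-stable.
\end{maintheorem}

\begin{proof}
Let $\Xi$ be a geometrically irreducible divisor over $X$. In Family 8, its centre on $X_2$ meets a smooth fibre by Claim~\ref{quadric}. In Family 9, its centre dominates the base, so it meets a general fibre $D$. There $E|_D$ is the image of $\Gamma$ under the contraction of $L$, which is a nodal curve. In both cases $\beta(\Xi)>0$ by Lemma~\ref{fibre2}, and Theorem~\ref{zhuang} applies.

The identity component of $\Aut(X_{\overline\DK})$ acts faithfully on the pair $(Z_1,\Gamma)$. It is trivial: in Family 8 the curve $\Gamma$ has genus $3$ and spans $\DP^4$, and in Family 9 the group $\Aut(V_4)$ is finite.
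\end{proof}

\section{Family 10}

In this family, the anticanonical model of $\widehat X$ is a divisor of bidegree $(2,2)$ in $\DP^2\times\DP^2$ containing a product of two lines \cite{CKMS}. Let $H_1$ and $H_2$ be the two hyperplane classes.

\subsection{Construction of a member with $\mu_5\rtimes\mu_4$-action}

Let $\zeta$ be a primitive fifth root of unity, and let $G\simeq\mu_5\rtimes\mu_4$ be generated by
\begin{align*}
(x,y)&\mapsto\big([x_0:\zeta x_1:\zeta^{-1}x_2],\,[y_0:\zeta^2y_1:\zeta^{-2}y_2]\big),\\
(x,y)&\mapsto\big([y_0:y_1:y_2],\,[x_0:x_2:x_1]\big).
\end{align*}
Put $p=x_1y_1^2+x_2y_2^2$ and $q=x_1^2y_2+x_2^2y_1$. For general $b,c\in\DC$, consider the $G$-invariant divisor
\[
\overline X=\big\{x_0p+y_0q+b\,(x_0^2y_1y_2+y_0^2x_1x_2)+c\,x_0^2y_0^2=0\big\}.
\]
It contains $F=\{x_0=y_0=0\}$.

Away from $F$, the base locus of this net is the $G$-orbit of the line $\{x_0=x_2=y_2=0\}$. The derivative of the equation in $y_2$ does not vanish on that line outside $F$. By Bertini's theorem, $\overline X$ is singular only where $p=q=0$ on $F$. Putting $t=x_1/x_2$, these equations read $y_1/y_2=-t^2$ and $t^5=-1$. The five intersections are transversal, so $\overline X$ has five nodes.

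Write $\{x_0=0\}=F+R_1$ and $\{y_0=0\}=F+R_2$ on $\overline X$. Let $\widehat X\to\overline X$ be the blowup of $R_1$. This is the small resolution that is an isomorphism on $F$, so it is $G$-equivariant. On $\widehat X$, the surfaces $R_1$ and $R_2$ meet transversally along the five exceptional curves, each of which meets $F$ once.

By adjunction $F|_F=\mathcal O(-1,-1)$. The divisor $H=H_1+H_2+F$ is nef and contracts only $F$. The resulting threefold $X$ is a one-nodal Fano threefold with $d=14$. The five nodes of $\overline X$ impose four conditions on forms of bidegree $(1,1)$, so $\overline X$ has defect one \cite{Cyn}. Hence $\rho(X)=1$, and $X$ belongs to Family 10.

\begin{claim}
The group $\Aut(X)$ contains no copy of $\mathbb G_m$.
\end{claim}

\begin{proof}
Such a subgroup would act on $\DP^2\times\DP^2$ preserving $\overline X$ and $F$. It would fix the five nodes, and hence act trivially on $F$. In coordinates diagonalising the action, the equation of $\overline X$ would then be $x_0p+y_0q$. This divisor is singular at a point outside $F$, a contradiction.
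\end{proof}

In the rest of this section, $\Xi$ is a $G$-invariant prime divisor over $X$.

\begin{lemma}\label{10a}
If the centre of $\Xi$ on $X$ is not the node, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
The only $G$-fixed point of $\DP^2\times\DP^2$ is $([1:0:0],[1:0:0])$, and it does not lie on $\overline X$. So the centre is not a point.

The effective cone of $X$ is spanned by $H_1$ and $H_2$, and $H=H_1+H_2$ in $\Cl(X)$. Thus every prime divisor on $X$ has $\tau\le1$. If $\beta(\Xi)\le0$, Lemma~\ref{nadel} shows that the centre is a $G$-invariant smooth rational curve.

The group $G$ does not embed in $\mathrm{PGL}_2(\DC)$, and every nontrivial normal subgroup of $G$ contains $\mu_5$. So $\mu_5$ fixes this curve pointwise. This is impossible, because the fixed points of $\mu_5$ on $\DP^2\times\DP^2$ are isolated.
\end{proof}

\begin{lemma}\label{10b}
If the centre of $\Xi$ on $X$ is the node, then $\beta(\Xi)>0$.
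\end{lemma}

\begin{proof}
Blow up the five curves of $R_1\cap R_2$, with exceptional divisor $\Lambda$. The divisor $H-F$ is nef. Since $H-2F\sim H_1+R_2\sim H_2+R_1$, the divisor $H-2F-\Lambda$ is nef as well. The five curves have normal bundle $\mathcal O(-1)^{\oplus2}$, so for $1\le u\le2$ the negative part of $H-uF$ is $(u-1)\Lambda$. Thus
\[
\vol(H-uF)=\begin{cases}14-2u^3&\text{for }0\le u\le1,\\ 14-2u^3+5(u-1)^3&\text{for }1\le u\le2.\end{cases}
\]
At $u=2$ this function has value $3$ and derivative $-9$. By \eqref{tail},
\[
S_X(F)\le\frac1{14}\Big(20+\frac54+\frac34\Big)=\frac{11}7<2 .
\]

There is no $G$-fixed point on $F$, and $G$ exchanges the two rulings. The monomials $x_iy_j$ with $i,j\in\{1,2\}$ have distinct $\mu_5$-weights and are permuted transitively by $G$. So every $G$-invariant curve on $F$ has bidegree $(a,a)$ with $a\ge2$, and Corollary~\ref{bidegree} applies.
\end{proof}

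\begin{maintheorem}[Family 10]
The threefold $X$ is K-stable.
\end{maintheorem}

\begin{proof}
By Lemmas~\ref{10a} and \ref{10b} and Theorem~\ref{zhuang}, $X$ is K-polystable. Its automorphism group is then reductive \cite{ABHX}. It contains no $\mathbb G_m$, so it is finite.
\end{proof}

\section{Family 11}

Here $f_1$ blows up a sextic curve $\Gamma\subset\DP^3$ of genus $2$, with exceptional divisor $E$. The flopping curve on $X_1$ is the transform of a quadrisecant line $L$. Let $H_1$ and $H_2$ be the hyperplane classes of $\DP^3$ and $\DP^2$. On $\widehat X$,
\[
H\sim4H_1-E\sim H_1+H_2+F,\qquad H_2\sim3H_1-E-F .
\]

\subsection{Construction of a member with $\mathfrak S_3$-action}

Let $\omega$ be a primitive cube root of unity, and let $G\simeq\mathfrak S_3$ act on $\DP^3$ by
\[
x\mapsto[x_0:x_1:\omega x_2:\omega^2x_3],\qquad x\mapsto[-x_0:x_1:x_3:x_2].
\]
For general $b,c\in\DC$, the $2\times2$ minors of
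\[
\begin{pmatrix}x_1&x_2&x_3\\ x_0^2+bx_1^2+cx_2x_3&\ x_3^2+x_0x_2\ &x_2^2-x_0x_3\end{pmatrix}
\]
define a $G$-invariant Cohen--Macaulay curve of degree $7$. It is the union of $L=\{x_2=x_3=0\}$ and a residual curve $\Gamma$.

One of the minors defines the cubic cone $R=\{x_2^3-x_3^3=2x_0x_2x_3\}$, which is double along $L$. Its normalisation is $\DP(1,1,3)$ with coordinates $s,t,x_1$, where $x_0=\frac12(s^3-t^3)$, $x_2=s^2t$ and $x_3=st^2$. The curve $\Gamma$ is the image of
\[
bx_1^2-\tfrac12(s^3+t^3)x_1+\tfrac14(s^3-t^3)^2+cs^3t^3=0 .
\]
This is a smooth curve of genus $2$. It meets $\{st=0\}$ transversally at four points, whose images are the four distinct points of $L$ with $x_0^2+bx_1^2=\pm x_0x_1$. So $\Gamma$ is a smooth sextic, and it meets $L$ transversally at these points.

Let $\widehat X$ be the blowup of $\Gamma$ followed by the blowup of $L$. The minors show that $H_2$ is base point free on $\widehat X$, and that $L$ has normal bundle $\mathcal O(-1)^{\oplus2}$ in $X_1$. Thus $H$ contracts only $F$, and we obtain a member $X$ of Family 11. Its automorphism group is finite, since $\Gamma$ has genus $2$ and spans $\DP^3$.

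\begin{claim}\label{inv}
The group $G$ has no fixed point on $\widehat X$ or on $\Gamma$. The $G$-invariant lines of $\DP^3$ are $L$ and $L'=\{x_0=x_1=0\}$. An irreducible $G$-invariant curve on $F$ of bidegree at most $(1,1)$ is the fibre of $F\to L$ over a point of $L\setminus\Gamma$.
\end{claim}

\begin{proof}
The representation of $G$ is the sum of two distinct characters and the irreducible representation of dimension $2$. This gives the invariant lines. It also shows that the fixed points in $\DP^3$ are $[1:0:0:0]$ and $[0:1:0:0]$, which lie on $L\setminus\Gamma$.

We have $F=L\times\DP^1$, where the second projection is given by the two minors other than $R$. So $G$ acts faithfully on the second factor, while $\mu_3$ acts trivially on $L$. This excludes fixed points on $F$, invariant fibres of the second projection, and invariant graphs of isomorphisms between the two factors.
\end{proof}

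In the rest of this section, $\Xi$ is a $G$-invariant prime divisor over $X$.

\begin{lemma}\label{11a}
If the centre $Z$ of $\Xi$ on $X$ is not the node, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
Suppose that $\beta(\Xi)\le0$. By Claim~\ref{inv}, $Z$ is not a point. The effective cone of $X$ is spanned by $H_2$ and $E=3H_1-H_2$, so every prime divisor on $X$ has $\tau\le\frac43$. By Lemma~\ref{nadel}, $Z$ is a rational curve. It cannot dominate $\Gamma$, and it cannot map to a point of $\Gamma$ by Claim~\ref{inv}. Hence $Z\not\subset E$.

Push the divisor $\lambda B$ of Lemma~\ref{nadel} forward to $\DP^3$, and restrict it to a general plane. The result has degree $4\lambda<3$, so its non-klt locus is connected by the Koll\'ar--Shokurov theorem. This locus is also finite. Therefore $Z$ maps to a line, which must be $L'$.

The line $L'$ is disjoint from $\Gamma\cup L$. Let $Y\subset X_1$ be the transform of a general plane through $L'$. Then $S_X(Y)<\tau(Y)=1$. The surface $Y$ is the blowup of a plane at six points. Let $\ell$ be the class of a line and $e$ the sum of the six exceptional curves, and put $V(y)=\vol(y\ell-e)$.

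The restriction of $|H_2|$ to $Y$ has finite base locus, so $3\ell-e$ is nef. Hence $V(y)=y^2-6$ for $y\ge3$, and \eqref{tail} gives $\int_0^3V(y)\,dy\le1$. Since $(H-uY)|_Y\sim(4-u)\ell-e$, we obtain
\[
S(W^Y;L')\le\frac16\int_0^1\Big(1+\int_3^{4-u}(y^2-6)\,dy\Big)du=\frac{43}{72}<1 .
\]
By Theorem~\ref{AZ}, this contradicts $\beta(\Xi)\le0$.
\end{proof}

\begin{lemma}\label{11b}
If the centre of $\Xi$ on $X$ is the node, then $\beta(\Xi)>0$.
\end{lemma}

\begin{proof}
The base scheme of the pencil $|H_1-F|$ on $\widehat X$ consists of the transforms of the four fibres of $E$ over $\Gamma\cap L$. Each has normal bundle $\mathcal O(-1)^{\oplus2}$. Blow them up, with exceptional divisor $\Lambda$. Then $M=H_1-F-\Lambda$ is nef.

The transform of $R$ on $\widehat X$ has class $H_2-F$; we denote it and its pullback by $R$. Its general ruling $r$ has $(H-uF)\cdot r=2-u$ and $R\cdot r=-1$. Intersecting with $r$ and with the four curves, we find that $H-uF$ has the following nef part $P(u)$ and fixed part $N(u)$:
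\[
\begin{array}{c|c|c|c}
u&P(u)&N(u)&P(u)^2\cdot F\\ \hline
{[0,1]}&H-uF&0&2u^2\\
{[1,2]}&(2-u)H_1+(u-1)M+H_2&(u-1)\Lambda&2u^2-4(u-1)^2\\
{[2,3]}&M+(3-u)H_2&\Lambda+(u-2)R&4(3-u)
\end{array}
\]
On these three intervals, the volume is $18-2u^3$, then $18-2u^3+4(u-1)^3$, and then $6(3-u)^2$. So $S_X(F)=\frac{31}{18}<2$.

By Corollary~\ref{bidegree} and Claim~\ref{inv}, we may assume that the centre of $\Xi$ on $\widehat X$ is a fibre $C$ of $F\to L$ that avoids the four blown-up curves. It has bidegree $(1,0)$, while $R|_F$ has bidegree $(1,2)$, so $\ord_C(R|_F)\le1$. We have $P(u)\cdot C=u$ for $u\le2$, and $P(u)\cdot C=4-u\ge1$ for $2\le u\le3$. By \eqref{tail},
\[
I_u(\ord_C)\le\big(P(u)^2\cdot F\big)\ord_C\big(N(u)|_F\big)+\frac{(P(u)^2\cdot F)^2}{3\,P(u)\cdot C}.
\]
Integrating over the three intervals gives
\[
S(W^F;C)\le\frac16\Big(\frac13+\frac{48\log2-11}9+\frac{22}9\Big)<\frac{95}{108}<1 ,
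\]
and Theorem~\ref{AZ} gives $\beta(\Xi)>0$.
\end{proof}

\begin{maintheorem}[Family 11]
The threefold $X$ is K-stable.
\end{maintheorem}

\begin{proof}
Combine Lemmas~\ref{11a} and \ref{11b} with Theorem~\ref{zhuang} and the finiteness of $\Aut(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of the eleven families has a K-stable member, so its general member is K-stable by openness. At such a member $X$, the deformation space is smooth and maps smoothly onto the deformation space of the node \cite{Nam}. The singular threefolds therefore form a divisor in it. As $\Aut(X)$ is finite, this gives a divisor in the K-moduli space. Different families give different divisors, since their members are not isomorphic.
\end{proof}

\end{document}
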